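\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Wc}{\widetilde W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uniform asymptotics of the Wigner time delay distribution\\ and its freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wigner time delay of a chaotic cavity with $n$ ideally coupled channels is a sum of inverse eigenvalues of a Laguerre $\beta$-ensemble. For every $\beta>0$ we obtain an explicit formula for its density as $n\to\infty$, with a relative error that tends to zero uniformly on the whole half-line. This proves the large deviation predictions of Texier and Majumdar and determines all prefactors. We also resolve the freezing transition between the Gaussian core and the power-law tail. It is discontinuous on its own scale: a single delay time absorbs almost the whole excess over the mean, with a probability that follows a logistic law in a window of width $n^{-3/2}(\log n)^{-1/2}$. The proofs use loop equations for a singularly perturbed Laguerre weight and a log-convexity property of the density.
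\end{abstract}

\section{Introduction and statement of results}

Fix $\beta>0$ and $a>0$, put $\kappa=\beta/2$ and $\alpha=\kappa an$, and let
\begin{equation}
w(x;t)=e^{-\kappa nV_t(x)},\qquad V_t(x)=x-a\log x+\frac tx,\qquad x>0,
\end{equation}
be the singularly perturbed Laguerre weight with exponent $\alpha$. Its partition function is
\begin{equation}\label{Z}
Z_n(t)=\int_{(0,\infty)^n}\prod_{i<j}|x_i-x_j|^\beta\prod_{j=1}^nw(x_j;t)\,dx_j .
\end{equation}
At $t=0$ the normalized integrand defines the Laguerre $\beta$-ensemble. Our subject is the density $P_n(s)$, in this ensemble, of
\begin{equation}
S=\frac1n\sum_{j=1}^ny_j,\qquad y_j=\frac1{x_j}.
\end{equation}
Thus $Z_n(t)/Z_n(0)=\int_0^\infty e^{-\kappa n^2ts}P_n(s)\,ds$ for $t\ge0$.

For $a=1$ and $\beta=1,2,4$, Brouwer, Frahm and Beenakker \cite{BFB} showed that the numbers $\tau_Hy_j/n$ are distributed as the proper delay times of a chaotic cavity with $n$ ideally coupled channels. Here $\tau_H$ is the Heisenberg time. Their average $\tau_HS/n$ is the Wigner time delay, which also measures the density of states of the open cavity; see the recent survey \cite{FSa}.

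The density $P_n$ has been computed for $n=1$ \cite{GMB} and $n=2$ \cite{SFS}, and its power-law tail was conjectured by Fyodorov and Sommers \cite{FSo}. For general $n$, the rigorous theory has concentrated on cumulants \cite{MS,CMSV} and on the Laplace transform. When $\beta=2$, the integral \eqref{Z} is a multiple of a Hankel determinant, which Chen and Its \cite{CI} identified with a Painlev\'e III $\tau$-function. Xu, Dai and Zhao \cite{XDZ} found its large-$n$ behavior for fixed $\alpha$, and poles of higher order are treated in \cite{ACM}. The distribution of the time delay is named in \cite{XDZ} as a motivation and as an open problem. Those asymptotics do not determine it, since a cavity has $\alpha=\kappa n$. Moreover $Z_n(t)$ diverges for all $t<0$, so that the right tail is out of reach of the usual saddle point inversion.

Texier and Majumdar \cite{TM} studied $P_n$ for $a=1$ by a non-rigorous Coulomb gas argument. They predicted a large deviation function at speed $n^2$ for $s<1$, and a tail of the form $(s-1)^{-\kappa n-2}\big(4e/n\big)^{\kappa n}$, up to subexponential factors, caused by one narrow resonance. They placed the change of regime at $s\approx1+\sqrt{2\log n/n}$ and called it a freezing transition. Their first open question asks for a more precise treatment of the corrections. Grabsch and Texier \cite{GT} later conjectured a general form for the prefactor in such problems. Related mechanisms are known for sums of independent variables \cite{Nag}, for entanglement entropies \cite{NMV}, and, at logarithmic accuracy, for traces of powers in $\beta$-ensembles \cite{Aug}. To our knowledge, the predictions of \cite{TM} on large deviations have not been proved for any $\beta$.

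In this paper we determine $P_n(s)$ up to a factor $1+o(1)$, for all $\beta>0$ and all $s>0$ at once, and we describe the transition.

\subsection{Statement of results}

We first introduce some algebraic functions. Put $b=a+1$ and $\gamma=1/\kappa-1$. For $0<q<b^{1/3}$ let
\begin{equation}\label{ts}
t=\frac{(1-q^2)(b-q)^2}{4q^2},\qquad \sigma_0=\frac{q(2b-q-q^2)}{(1+q)(b-q)^2}.
\end{equation}
Differentiation gives
\begin{equation}\label{omega}
\frac{dt}{dq}=-\frac{(b-q)(b-q^3)}{2q^3},\qquad \omega:=-\frac{d\sigma_0}{dt}=\frac{4bq^3}{(1+q)^2(b-q)^4}.
\end{equation}
Hence $q$, $t$ and $\sigma_0$ determine one another. As $q\to0$ we have $t\to\infty$ and $\sigma_0\to0$. At $q=1$ we have $t=0$, $\sigma_0=1/a$ and $\omega=\omega_0:=b/a^4$. Next, let
\begin{gather*}
p=\frac{(1+q)(b+q)}{2q},\qquad v=\frac{(1+q)(b-q)}{2q},\qquad c=\frac{(1-q)(b-q)}{2q},\\
r=\sqrt{p^2-v^2},\qquad \rho=\sqrt{(p+c)^2-r^2}=q^{-1}\sqrt{(b-q)(b-q^3)},
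\end{gather*}
and define, for $z\notin[p-r,p+r]$,
\begin{equation}
Q(z)=z^2-az-t,\qquad h(z)=(z+c)\sqrt{(z-p)^2-r^2},\qquad m(z)=\frac{Q(z)-h(z)}{2z^2},
\end{equation}
where $h(z)\sim z^2$ at infinity. The correction terms are
\begin{align}
\sigma_1&=\frac{\gamma c}{v}\,m'(-c)=-\frac{2\gamma b\,q^2(1-q)}{(1+q)(b-q)^2(q\rho+b-q^2)},\label{s1}\\
\sigma_2&=\frac cv\Big[\gamma m_1'(-c)-m_1(-c)^2-\frac{r^2}{4\kappa\rho^4}\Big],\qquad
m_1(z)=\frac{t\sigma_1-\gamma z^2m'(z)}{h(z)}.\label{s2}
\end{align}
Since $t=cv$, the function $m_1$ is regular at $-c$. We regard the $\sigma_j$ as functions of $t$ and set $F_j(t)=\int_0^t\sigma_j$. For $s=\sigma_0(t)$ we put
\begin{equation}\label{Phi}
\Phi(s)=F_0(t)-ts=\frac{b(1-q)^2}{2q}+\Big(b-\frac12\Big)\log q-b\log\frac{1+q}2+\frac{a^2}2\log\frac{b-q}a ,
\end{equation}
so that $\Phi'(s)=-t$ and $\Phi''(s)=1/\omega$.

The density is a sum of two contributions. The first comes from configurations in which the gas of eigenvalues deforms as a whole:
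\begin{equation}\label{G}
\cG_n(s)=n\sqrt{\frac{\kappa}{2\pi\omega}}\;\exp\Big\{-\kappa\Big[n^2\Phi(s)+nF_1+F_2+\frac{\sigma_1^2}{2\omega}\Big]\Big\},
\end{equation}
with all quantities taken at the $t$ for which $\sigma_0(t)=s$. The second comes from configurations with one resonance. Write
\begin{equation}
u=s-\frac1a,\qquad \xi=\sqrt n\,u .
\end{equation}
For large $\xi$, let $\theta$ be the smallest positive root of $\sigma_0(-\theta)+a/(n\theta)=s$, and put $\eta=a/(n\theta)$. We shall see that $\eta=u(1+O(\xi^{-2}))$. Define
\begin{gather}
\cR_n(s)=K_n\,\eta^{-2}(n\eta)^{-\alpha}\exp\Big\{-\kappa n^2\Phi(s-\eta)-\frac{2\kappa(a+2)}{a\eta}\Big\},\label{R}\\
K_n=\frac{(\kappa n)^{\alpha+1}\,\Gamma(1+\kappa)\,\Gamma(1+\alpha+\kappa n)}{\Gamma(1+\alpha)\,\Gamma(1+\alpha+\kappa)\,\Gamma(1+\kappa n)}.\label{K}
\end{gather}

\begin{thm}\label{thm1}
Let $\beta>0$. As $n\to\infty$,
\begin{equation}\label{main}
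P_n(s)=(1+o(1))\Big[\cG_n(s)\,\one_{\{\xi\le(\log n)^{2/3}\}}+\cR_n(s)\,\one_{\{\xi\ge(\log n)^{1/3}\}}\Big],
\end{equation}
uniformly for all $s\in(0,\infty)$ and for $a$ in any compact subset of $(0,\infty)$.
\end{thm}

The two terms exchange dominance inside their common range. The next theorem shows where this happens and what becomes of the delay times. Let $y_{\max}=\max_jy_j$.

\begin{thm}\label{thm2}
Fix $\beta>0$, $a>0$ and a sufficiently large constant $M$. For large $n$, the equation $\cG_n(s)=\cR_n(s)$ has exactly one root $s_n$ with $(\log n)^{1/3}\le\xi\le(\log n)^{2/3}$, and
\begin{equation}\label{sn}
n\Big(s_n-\frac1a\Big)^2=\frac b{a^3}\Big[\log n+\log\log n+\log(ab)-\frac{2b}a\log b-2+o(1)\Big].
\end{equation}
Put $\ell_n=\kappa^{-1}\big(b/(a^5n^3\log n)\big)^{1/2}$ and write $s=s_n+x\ell_n$.
\begin{enumerate}
\item[\rm(i)] We have $P_n(s)\sim\cG_n(s)$ if $x\to-\infty$, $P_n(s)\sim\cR_n(s)$ if $x\to+\infty$, and $P_n(s)\sim(1+e^x)\cG_n(s)$ if $x$ is bounded.
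\item[\rm(ii)] Uniformly for $s>0$,
\[
\Pp(y_{\max}>M\mid S=s)=\frac{e^x}{1+e^x}+o(1).
\]
The conditional probability that two or more $y_j$ exceed $M$ is at most $e^{-n}$.
\item[\rm(iii)] Let $x$ be bounded below. Given $S=s$ and $y_{\max}>M$, the variable $y_{\max}-n\eta$ converges in law to a normal variable with mean $(a+2)/a^2$ and variance $\omega_0/\kappa$.
\end{enumerate}
\end{thm}

\begin{rmk}
At speed $n^2$ the rate function is $\Phi(s)\one_{\{s\le1/a\}}$, whose second derivative jumps at $1/a$. This is the second-order singularity of \cite{TM}. Theorem \ref{thm2} shows that the transition behind it is discontinuous. Across the window, the share of the excess $nu$ carried by $y_{\max}$ jumps from $o(1)$ to $1-o(1)$, and no intermediate share is ever typical. For the cavity,
\[
s_n=1+\sqrt{\frac{2\log n+2\log\log n-4-6\log2+o(1)}n},\qquad \ell_n=\frac{2\sqrt2}{\beta\,n^{3/2}\sqrt{\log n}} .
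\]
\end{rmk}

The formulas take a simple form in the main regimes.

\begin{cor}\label{cor}
Let $a=1$. Uniformly for $|u|\le\sqrt{\log n/n}$,
\begin{equation}
P_n(1+u)\sim n\sqrt{\frac\kappa{4\pi}}\,\exp\Big\{-\kappa n^2\Big(\frac{u^2}4-\frac{u^3}2+\frac{19u^4}{32}\Big)+\frac{(1-\kappa)nu^2}4\Big\}.
\end{equation}
If $n^{1/4}u\to+\infty$, then
\begin{equation}
P_n(1+u)\sim\frac{\Gamma(1+\kappa)}{\sqrt2\,\pi\,(\kappa n)^\kappa\,u^2}\Big(\frac{4e}{nu}\Big)^{\kappa n}\exp\Big\{\frac\kappa{u^2}-\frac{6\kappa}u\Big\}.
\end{equation}
If $\beta=2$, then uniformly for $0<s\le1$, with $q$ determined by $\sigma_0=s$,
\begin{equation}\label{beta2}
P_n(s)\sim\frac{n(1+q)(2-q)^2}{4\sqrt{\pi q^3}}\Big(\frac{(2-q)^3}{2-q^3}\Big)^{1/24}e^{-n^2\Phi(s)} .
\end{equation}
\end{cor}

\begin{proof}
We apply Theorem \ref{thm2}(i). Expansion at $q=1$ gives $\Phi(1+u)=\frac14u^2-\frac12u^3+\frac{19}{32}u^4+O(u^5)$ and $F_1=-\frac14\gamma u^2+O(u^3)$, whence the first formula. In the second regime $u-\eta=2/(nu)+O(n^{-2}u^{-3}+n^{-2}u^{-2})$. Therefore $n\log\eta+n^2\Phi(s-\eta)=n\log u-u^{-2}+o(1)$ and $1/\eta=1/u+o(1)$, and it remains to use Stirling's formula in \eqref{K}. If $\beta=2$, then $\gamma=0$, and \eqref{s2} integrates to $F_2=\frac1{24}\log\frac{2-q^3}{(2-q)^3}$.
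\end{proof}

\begin{rmk}
For $\beta=2$, the conjecture of \cite{GT} gives \eqref{beta2} with a constant in place of the factor raised to the power $1/24$. That factor runs from $1$ to $2^{1/12}$ as $s$ decreases from $1$ to $0$, so the conjecture needs a correction for this statistic. As a check on \eqref{s1} and \eqref{s2}, at $a=1$ and $t=0$ one finds $\sigma_0'=-2$, $\sigma_1'=-2\gamma$ and $\sigma_2'=-2(\gamma^2+1/\kappa)$. These are the first three coefficients in the expansion of $-\kappa n^2\Var S$ obtained from the exact value $\Var S=4/((n+1)(\beta n-2))$ of \cite{MS}.
\end{rmk}

\begin{rmk}
The uniformity in $a$ allows bounded shifts of $\alpha$, such as those arising for Andreev billiards \cite{MBB}. We do not treat non-ideal leads or bounded $\alpha$, and we claim no rate in \eqref{main}.
\end{rmk}

The proofs have three ingredients. The first is an expansion of a truncated partition function, for $t$ ranging from a small negative value to $+\infty$. It uses the loop equation method of Johansson \cite{J} and Borot and Guionnet \cite{BG}. For fixed $t$ such expansions are known \cite{BG}; we need uniformity in $t$ and give a direct proof. The second is that homogeneity makes the density a power of $s$ times a log-convex function of $1/s$. This turns a central limit theorem into a local one, without any Fourier estimates. The third is a rearrangement of two eigenvalues which preserves $S$ and excludes a second resonance for every $s$.

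Section \ref{sec2} contains the loop equation and two a priori bounds. The truncated ensemble is analyzed in Section \ref{sec3}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Loop equation for the perturbed ensemble}\label{sec2}

Throughout, $a$ lies in a compact interval $\mathcal A\subset(0,\infty)$ whose interior contains the compact set of Theorem \ref{thm1}. The symbol $C_0$ denotes positive constants depending only on $\beta$ and $\mathcal A$. We fix $M$ large in terms of these, and then $t_0>0$ small in terms of $M$; in particular $t_0\le1/(8M^2)$. Constants $C$ and implied constants may also depend on $M$ and $t_0$, and $n$ is always large.

The joint density of the $y_j$ and the density of $S$ are
\begin{gather}
f(y)=\frac1{Z_n(0)}\prod_{i<j}|x_i-x_j|^\beta\prod_jx_j^2\,w(x_j;0),\label{f}\\
P_n(s)=n\int f(ns-y_2-\dots-y_n,\,y_2,\dots,y_n)\,dy_2\cdots dy_n.\label{slice}
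\end{gather}
Conditional probabilities given $S=s$ are computed from \eqref{slice}. We write $P_n(s;\Lambda)$ for the part of \eqref{slice} on which $y_{\max}\le\Lambda$.

For $\frac1{2M}\le\delta\le\frac2M$ and $t\ge-t_0$, let $Z_n^\delta(t)$ be the integral \eqref{Z} restricted to $(\delta,\infty)^n$. Let $\Pp_t$ be the corresponding probability measure, and $f_1$ the density of $x_1$ under it. Put
\[
t_+=\max(t,0),\qquad L=\sqrt{1+t_+}.
\]

\begin{lem}\label{insert}
For any $k\le n$ positive numbers $x_1,\dots,x_k$,
\begin{equation}\label{ins}
\int_1^2w(x;t)\prod_{j=1}^k|x-x_j|^\beta dx\ge C_0^{-n}e^{-\kappa nt_+}\prod_{j=1}^k\max(1,x_j)^\beta .
\end{equation}
Consequently $f_1(\delta)\le e^{-nL^2}$ and $Z_n^\delta(0)=(1+O(e^{-n}))Z_n(0)$.
\end{lem}

\begin{proof}
We have $V_t\le2+t_+$ on $[1,2]$, and $\int_1^2\log|x-x_j|\,dx\ge\log\max(1,x_j)-C_0$. Jensen's inequality gives \eqref{ins}. For $x\le1$ we have $|x-x_j|\le\max(1,x_j)$. So the conditional density of one particle at $x$, given the others, is at most $C_0^ne^{\kappa nt_+}w(x;t)$. At $x=\delta$ this is at most $C_0^n\delta^\alpha e^{-\kappa nt_+(1/\delta-1)}\le e^{-nL^2}$. The same bound in the untruncated ensemble at $t=0$ gives $\Pp(\min x_j\le\delta)\le nC_0^n\delta^\alpha\le e^{-n}$.
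\end{proof}

We use the following standard fact \cite{BL,Led}. Let $e^{-U}$ be a probability density on an open convex set in $\mathbb R^n$, with $\operatorname{Hess}U\ge\varpi I$ for some $\varpi>0$. Then a real $1$-Lipschitz function deviates from its mean by more than $\lambda$ with probability at most $2e^{-\varpi\lambda^2/2}$.

\begin{lem}\label{conc}
If $|x\varphi'(x)|\le B$ for $x>\delta$, then $\Sigma=\sum_j\varphi(x_j)$ satisfies
\[
\Pp_t\big(|\Sigma-\E_t\Sigma|\ge\lambda B/\sqrt L\big)\le Ce^{-\lambda^2/C},\qquad\lambda>0.
\]
\end{lem}

\begin{proof}
Order the particles and use the variables $\log x_j$, which range over a convex set. We have $|x_i-x_j|=2\sqrt{x_ix_j}\sinh\frac12|\log x_i-\log x_j|$, and $-\log\sinh$ is convex. So the Hessian of minus the logarithm of the density is at least $\kappa n\operatorname{diag}(x_j+t/x_j)\ge(nL/C)I$. The Lipschitz constant of $\Sigma$ is at most $B\sqrt n$.
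\end{proof}

Let
\[
W(z)=\frac1n\sum_j\frac1{z-x_j},\qquad \overline W=\E_tW,\qquad \Wc=W-\overline W,\qquad \Var W=\E_t\Wc^2 .
\]
We work in the half-plane $\cH=\{\re z\le1/(4M)\}$, where
\begin{equation}\label{dist}
|z-x|\ge(|z|+x)/5\qquad\text{for all }x\ge\delta .
\end{equation}
By Lemma \ref{conc}, for $z\in\cH$ and $k=0,1,2$,
\begin{equation}\label{mom}
\|\Wc^{(k)}(z)\|_{L^4(\Pp_t)}\le\frac C{n\sqrt L\,(|z|+\delta)^{k+1}} .
\end{equation}

\begin{lem}\label{loop}
For $z\in\cH$ put $\psi_z(x)=zx/(z-x)$ and
\[
\cL(z)=z^2W(z)^2-\frac\gamma nz^2W'(z)-Q(z)W(z)+z+tS .
\]
If $\mathcal O$ is a symmetric function of the $x_j$, bounded together with its first derivatives, then
\begin{equation}\label{loopeq}
\E_t[\cL(z)\mathcal O]+\frac1{\kappa n^2}\E_t\sum_j\psi_z(x_j)\partial_j\mathcal O=-\frac{\psi_z(\delta)f_1(\delta)}{\kappa n}\,\E_t[\mathcal O\mid x_1=\delta].
\end{equation}
\end{lem}

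\begin{proof}
Multiply the density by $\psi_z(x_j)\mathcal O$, integrate its $x_j$-derivative, sum over $j$ and divide by $\kappa n^2$. The right side of \eqref{loopeq} is the boundary term. The expression $\cL$ arises from the identities
\begin{gather*}
\sum_j\psi_z'(x_j)=-nz^2W',\qquad \sum_{i\ne j}\frac{\psi_z(x_i)-\psi_z(x_j)}{x_i-x_j}=z^2(n^2W^2+nW'),\\
V_t'(x)\psi_z(x)=\frac{Q(z)}{z-x}-z-\frac tx.\qedhere
\end{gather*}
\end{proof}

The limiting form of this equation is solved by $m$. For $a=1$ the measure below appears in \cite{TM}, with another parametrization.

\begin{lem}\label{curve}
The function $m$ is the Stieltjes transform of the probability measure
\[
d\mu(x)=\frac{x+c}{2\pi x^2}\sqrt{r^2-(x-p)^2}\,dx\qquad\text{on }[p-r,p+r].
\]
Moreover $m(0)=-\sigma_0$ and $z^2m^2-Qm+z+t\sigma_0=0$.
\end{lem}

\begin{proof}
The relations $cv=t$, $v-cp/v=a$ and $p-c=a+2$ give $h=Q+O(z^2)$ at $0$ and $h=Q-2z+O(1)$ at infinity. So $m$ is analytic off the interval and $m\sim1/z$. Its jump gives the stated density, which is positive because $p+c>r$. The next Taylor coefficient at $0$ gives $-m(0)=\frac{p-v}{2v}+\frac{cr^2}{4v^3}=\sigma_0$. Finally, $Qm-z^2m^2=(Q^2-h^2)/(4z^2)$ is a polynomial. It equals $z+O(1)$ at infinity and $t\sigma_0$ at $0$.
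\end{proof}

\section{Asymptotic analysis of the truncated ensemble}\label{sec3}

From \eqref{ts}--\eqref{s1} we read off, for $t\ge-t_0$,
\begin{equation}\label{sizes}
\begin{gathered}
q\asymp\sigma_0\asymp L^{-1},\qquad v\asymp\rho\asymp p\pm r\asymp L,\qquad c=O(L),\\
\omega\asymp L^{-3},\qquad\omega'=O(L^{-5}),\qquad\sigma_1=O(L^{-2}),\qquad\sigma_1'=O(L^{-4}).
\end{gathered}
\end{equation}
Also $p-r=v^2/(p+r)\ge1/C_0$, so $\mu$ is supported in $(\delta,\infty)$. We take $t_0$ so small that $-c\le1/(8M)$. Since $c\asymp L$ for large $t$, there is a constant $\varepsilon>0$ such that the disk $|z+c|\le2\varepsilon L$ lies in $\cH$. Let $U=\{|z+c|<\varepsilon L\}$. By \eqref{dist} and \eqref{sizes},
\begin{equation}\label{hlow}
|h(z)|\ge(|z|+L)^2/C\quad\text{on }\cH\setminus U,\qquad |z|+\delta\asymp L\quad\text{on }\overline U .
\end{equation}

\subsection{Expansion of the partition function}

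\begin{prop}\label{prop1}
Uniformly for $t\ge-t_0$, $a\in\mathcal A$ and $\frac1{2M}\le\delta\le\frac2M$,
\[
\log\frac{Z_n^\delta(t)}{Z_n(0)}=-\kappa\big[n^2F_0(t)+nF_1(t)+F_2(t)\big]+O(1/n).
\]
Moreover $\sigma_2=O(L^{-3})$.
\end{prop}

\begin{proof}
Put $g=\overline W-m$ and $\Delta=\E_tS-\sigma_0$. Lemma \ref{loop} with $\mathcal O=1$ and Lemma \ref{curve} give
\begin{equation}\label{basic}
(h-z^2g)\,g=t\Delta-\frac\gamma nz^2\overline W'+z^2\Var W+\frac{\psi_z(\delta)f_1(\delta)}{\kappa n}.
\end{equation}
The last term is $O(\min(1,|z|)e^{-nL^2})$. By \eqref{dist} and \eqref{mom}, the right side equals $t\Delta+O(1/n)$ throughout $\cH$.

\medskip\noindent\textbf{First approximation.}
The factor $h-z^2g=Q-z^2(\overline W+m)$ is real on $\cH\cap\mathbb R$ and tends to $+\infty$ as $z\to-\infty$. If $t\ge0$, its value $-t$ at $z=0$ is not positive. If $t<0$, it is at most $-az+t_0+Cz^2$ for $0<z\le1/(4M)$, with $C$ depending on $M$ but not on $t_0$. This is negative at a small fixed $z$ when $t_0$ is small. In both cases the factor has a zero in $\cH$. Evaluating \eqref{basic} there gives $t\Delta=O(1/n)$. Hence $(h-z^2g)g=O(1/n)$ on $\cH$.

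On the connected set $\cH\setminus U$, the function $J=z^2g/h$ therefore satisfies $J(1-J)=O(1/n)$, by \eqref{hlow}. It tends to $0$ at infinity, so $|J|\le1/2$ by continuity. Thus $g=O(1/(n|h|))=O(n^{-1}L^{-2})$ on $\cH\setminus U$. The maximum principle extends the last bound to $U$, and Cauchy's estimate gives
\begin{equation}\label{g}
g^{(k)}=O(n^{-1}L^{-2-k})\quad\text{on }\overline U,\qquad 0\le k\le3 .
\end{equation}

\medskip\noindent\textbf{Second approximation.}
We assume $t\neq0$; the estimates extend to $t=0$ by continuity. Let $E=\frac\gamma ng'-g^2-\Var W$. By \eqref{mom} and \eqref{g}, $E=O(n^{-2}L^{-3})$ on $\overline U$. Equation \eqref{basic} becomes
\begin{equation}\label{basic2}
hg=t\Delta-\frac\gamma nz^2m'-z^2E+O\big(\min(1,|z|)e^{-nL^2}\big).
\end{equation}
Set $z=-c$, where $h$ vanishes, and divide by $t=cv$. We get
\begin{equation}\label{Delta}
\Delta=\frac{\sigma_1}n+\frac cvE(-c)+O(e^{-nL^2})=\frac{\sigma_1}n+O(n^{-2}L^{-3}).
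\end{equation}
Substituting this into \eqref{basic2} gives $h\cdot(g-m_1/n)=O(n^{-2}L^{-1})$ on $\partial U$. So $g-m_1/n=O(n^{-2}L^{-3})$ in $U$, and its derivative at $-c$ is $O(n^{-2}L^{-4})$. Therefore
\begin{equation}\label{E1}
\Big(\frac\gamma ng'-g^2\Big)(-c)=\frac{\gamma m_1'(-c)-m_1(-c)^2}{n^2}+O(n^{-3}L^{-4}).
\end{equation}

\medskip\noindent\textbf{The variance.}
Take $\mathcal O=\Wc(-c)$ in \eqref{loopeq} and differentiate in $z$ at $z=-c$. Since $\partial_z\psi_z(x)=-x^2/(z-x)^2$,
\begin{equation}\label{cov}
\E_t\big[\cL'(-c)\Wc(-c)\big]=\frac1{\kappa n^2}\,\E_t\,\frac1n\sum_j\frac{x_j^2}{(x_j+c)^4}+O(e^{-nL^2}).
\end{equation}
The average on the right is $(-\overline W'+c\overline W''-\frac16c^2\overline W''')(-c)$. By \eqref{g}, it differs by $O(n^{-1}L^{-3})$ from
\[
\int\frac{x^2\,d\mu(x)}{(x+c)^4}=\frac1{2\pi}\int_{p-r}^{p+r}\frac{\sqrt{r^2-(x-p)^2}}{(x+c)^3}\,dx=\frac{r^2}{4\rho^3}.
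\]
For the left side, note that up to a deterministic function of $z$,
\[
\cL=tS-h\Wc+2z^2g\Wc+z^2\Wc^2-\frac\gamma nz^2\Wc' .
\]
The first term does not depend on $z$. The derivative of the second at $-c$ is $\rho\Wc(-c)$, because $h(-c)=0$ and $h'(-c)=-\rho$. The derivatives of the others at $-c$ are $O(n^{-2}L^{-3/2})$ in $L^2(\Pp_t)$, by \eqref{mom} and \eqref{g}. So the left side of \eqref{cov} is $\rho\Var W(-c)+O(n^{-3}L^{-3})$, and
\begin{equation}\label{E2}
\Var W(-c)=\frac{r^2}{4\kappa n^2\rho^4}+O(n^{-3}L^{-4}).
\end{equation}

Combining \eqref{Delta}, \eqref{E1} and \eqref{E2}, we find
\[
\E_tS=\sigma_0+\frac{\sigma_1}n+\frac{\sigma_2}{n^2}+O(n^{-3}L^{-4}).
\]
Comparison with \eqref{Delta} as $n\to\infty$ shows that $\sigma_2=O(L^{-3})$. Now integrate $\partial_t\log Z_n^\delta(t)=-\kappa n^2\E_tS$ from $0$ to $t$. The function $L^{-4}=(1+t_+)^{-2}$ is integrable on $[-t_0,\infty)$, and Lemma \ref{insert} gives the initial value.
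\end{proof}

\subsection{From the partition function to the density}

\begin{prop}\label{prop2}
Uniformly for $0<s\le\sigma_0(-t_0/2)$ we have $P_n(s;M)=(1+o(1))\cG_n(s)$. In the same range, if $\sigma_0(t)=s$, then
\begin{equation}\label{chern}
e^{\kappa n^2ts}\,Z_n^{1/M}(t)/Z_n(0)\le\cG_n(s).
\end{equation}
\end{prop}

\begin{proof}
Let $s_*=\sigma_0(t)$ and $a$ depend on $n$ in an arbitrary way within the stated ranges. Put
\[
\mathcal Z=e^{-\kappa[n^2F_0+nF_1+F_2](t)},\qquad \varsigma=\frac1n\sqrt{\frac\omega\kappa},\qquad \chi=\sigma_1\sqrt{\frac\kappa\omega}.
\]
Then
\begin{equation}\label{Gform}
\cG_n(s_*)=\varsigma^{-1}\mathcal Z\,e^{\kappa n^2ts_*}\,\frac{e^{-\chi^2/2}}{\sqrt{2\pi}} .
\end{equation}
By \eqref{sizes}, $\chi$ is bounded and $\varsigma\to0$. So \eqref{chern} follows from Proposition \ref{prop1}. For the main assertion we may pass to a subsequence along which $\chi\to\chi_\infty$.

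For $\Lambda\in\{M/2,2M\}$, let $\nu_\Lambda$ be the image of the measure $\mathcal Z^{-1}e^{-\kappa n^2ts}P_n(s;\Lambda)\,ds$ under $s\mapsto(s-s_*)/\varsigma$. For fixed real $\lambda$,
\[
\int e^{-\lambda x}d\nu_\Lambda(x)=\frac{e^{\lambda s_*/\varsigma}}{\mathcal Z}\,\frac{Z_n^{1/\Lambda}(t')}{Z_n(0)},\qquad t'=t+\frac\lambda{n\sqrt{\kappa\omega}}=t+O(L^{3/2}/n).
\]
Apply Proposition \ref{prop1} and Taylor's formula. By \eqref{sizes}, the cubic term of $n^2F_0$, the quadratic term of $nF_1$ and the increment of $F_2$ are all $O(1/n)$. Hence the integral tends to $\exp(\lambda^2/2-\lambda\chi_\infty)$. Both measures $\nu_\Lambda$ thus converge weakly to the normal law $N(\chi_\infty,1)$.

To obtain a pointwise statement, put $\epsilon=\varsigma/s_*\asymp n^{-1}L^{-1/2}$ and define, for $|\zeta|\le2$,
\[
\phi_n(\zeta)=\varsigma\,\mathcal Z^{-1}e^{-\kappa n^2ts}\,P_n(s;Ms/s_*),\qquad s=\frac{s_*}{1-\epsilon\zeta}.
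\]
Here $M/2\le Ms/s_*\le2M$ and $(s-s_*)/\varsigma=\zeta/(1-\epsilon\zeta)$. So $\phi_n$ is squeezed between the densities of $\nu_{M/2}$ and $\nu_{2M}$, up to a change of variable that tends to the identity in $C^1$. It follows that $\phi_n(\zeta)d\zeta$ converges weakly on $[-2,2]$ to the restriction of $N(\chi_\infty,1)$.

The truncation $y_{\max}\le Ms/s_*$ is invariant under dilations. Substituting $y=s\hat y$ in \eqref{slice} therefore gives
\[
P_n(s;Ms/s_*)=s^{-N}\int\exp\Big(-\frac{\kappa n}s\sum_j\frac1{\hat y_j}\Big)\,d\Pi(\hat y),\qquad N=n(\alpha+1)+\kappa n(n-1)+1,
\]
where $\Pi$ is a positive measure independent of $s$. By H\"older's inequality the integral is log-convex in $1/s$, hence in $\zeta$. Consequently
\[
\log\phi_n(\zeta)=N\log(1-\epsilon\zeta)-\frac{\kappa n^2ts_*}{1-\epsilon\zeta}+(\text{a convex function of }\zeta).
\]
The first two terms have second derivative $O(\epsilon^2n^2(1+|t|s_*))=O(1)$, since $|t|s_*=O(L)$. So there is a constant $C$ for which $\Psi_n=e^{C\zeta^2}\phi_n$ is convex. For $0<d\le1$, convexity gives
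\[
\frac2d\int_0^d\Psi_n-\frac1{2d}\int_0^{2d}\Psi_n\le\Psi_n(0)\le\frac1{2d}\int_{-d}^d\Psi_n .
\]
Let $n\to\infty$ and then $d\to0$. We obtain $\phi_n(0)\to e^{-\chi_\infty^2/2}/\sqrt{2\pi}$. In view of \eqref{Gform}, this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Split the integral \eqref{slice} as $P_n=P^{(0)}+P^{(1)}+P^{(2)}$, according to whether none, exactly one, or at least two of the $y_j$ exceed $M$. The term $P^{(0)}(s)=P_n(s;M)$ is covered by Proposition \ref{prop2} for $\xi\le(\log n)^{2/3}$.

\subsection{There is at most one resonance}

\begin{lem}\label{two}
For every $s>0$ we have $P^{(2)}(s)\le e^{-n}P_n(s)$.
\end{lem}

\begin{proof}
At the cost of a factor $n^2$, assume that $y_1=y_{\max}$ and $y_2>M$. Fix $y_3,\dots,y_n$; this fixes $A=y_1+y_2$. Replace $(y_1,y_2)$ by $(y_1',y_2')=(A-y_2',y_2')$ with $y_2'\in[\frac12,1]$. This preserves $S$, and $y_1\le y_1'\le2y_1$.

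We compare the factors in \eqref{f}. The point $x_1$ is the leftmost one and moves further left, so its distances to $x_3,\dots,x_n$ increase. Its distance to the second particle also increases, since $x_2'\ge1$. The factor $x_1^2w(x_1;0)$ decreases at most by the factor $2^{\alpha+2}$. The remaining factors involving $x_2$ are originally at most $y_2^{-\alpha-2}\prod_{j\ge3}\max(1,x_j)^\beta$. After the replacement, their integral over $y_2'$ is the left side of \eqref{ins} for the points $x_3,\dots,x_n$ at $t=0$. Hence
\[
f(y_1,y_2,y_3,\dots,y_n)\le C_0^n\,y_2^{-\alpha-2}\int_{1/2}^1f(A-y_2',y_2',y_3,\dots,y_n)\,dy_2' .
\]
Integrate over $y_2>M$ and then over $y_3,\dots,y_n$. This gives $P^{(2)}\le n^2C_0^nM^{-\alpha}P_n\le e^{-n}P_n$.
\end{proof}

\subsection{The contribution of the resonance}

Let $Z'$ be the integral over $(0,\infty)^{n-1}$ of
\begin{equation}\label{prime}
\prod_{2\le i<j\le n}|x_i-x_j|^\beta\prod_{j=2}^nx_j^{\alpha+\beta}e^{-\kappa nx_j}.
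\end{equation}
The Laguerre form of Selberg's integral \cite[Ch.~17]{Meh} reads
\[
\int_{(0,\infty)^n}\prod_{i<j}|x_i-x_j|^\beta\prod_jx_j^\alpha e^{-x_j}dx_j=\prod_{j=0}^{n-1}\frac{\Gamma(1+\alpha+j\kappa)\Gamma(1+\kappa+j\kappa)}{\Gamma(1+\kappa)} .
\]
It gives $Z'/Z_n(0)=K_n$. By Stirling's formula,
\begin{equation}\label{Kas}
\log K_n=\kappa nk_a+O(\log n),\qquad k_a=b\log b-2a\log a+a .
\end{equation}
In particular $C_0^{-n}\le K_n\le C_0^n$.

Let $\E'$ denote integration over $(1/M,\infty)^{n-1}$ against \eqref{prime} divided by $Z'$; the total mass is at most $1$. Put $T=y_2+\dots+y_n$ and $Y=ns-T$. Then \eqref{slice} gives
\begin{equation}\label{P1}
\begin{gathered}
P^{(1)}(s)=n^2K_n\,\E'[\one_{\{Y>M\}}I],\qquad P^{(0)}(s)=nK_n\,\E'[\one_{\{0<Y\le M\}}I],\\
I=Y^{-\alpha-2}e^{-\kappa n/Y}\prod_{j\ge2}|1-y_j/Y|^\beta .
\end{gathered}
\end{equation}

\begin{lem}\label{tilt}
Suppose that $n\theta^2\to0$. Then
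\begin{equation}\label{mgf}
\log\E'e^{\kappa n\theta T}=-\kappa n^2F_0(-\theta)-\kappa\frac{a+2}{a^2}\,n\theta+o(1).
\end{equation}
Let $\mathbb Q_\theta$ be the probability measure obtained by tilting $\E'$ with $e^{\kappa n\theta T}$. Under $\mathbb Q_\theta$, the variable $X=T-n\sigma_0(-\theta)$ is asymptotically normal with mean $-(a+2)/a^2$ and variance $\omega_0/\kappa$, and
\begin{equation}\label{subg}
\mathbb Q_\theta(|X|\ge\lambda)\le Ce^{-\lambda^2/C}\qquad\text{for all }\lambda>0.
\end{equation}
\end{lem}

\begin{proof}
Put $n'=n-1$ and rescale $x_j=(n'/n)x_j'$. Then $\E'e^{\kappa n\theta T}$ becomes the ratio in Proposition \ref{prop1} for $n'$ particles, with parameters
\[
a'=\frac{an+2}{n'},\qquad t'=-\frac{n^2}{n'^2}\,\theta,\qquad\delta'=\frac n{n'M}.
\]
Near $t=0$ we have $F_0=t/a+t^2\widehat F(a,t)$ with $\widehat F$ smooth. Also $F_1=O(t^2)$, because $\sigma_1(0)=0$, and $F_2=O(t)$. Since $1/a'=1/a-(a+2)/(a^2n)+O(n^{-2})$, we obtain \eqref{mgf} with error $O(n\theta^2+|\theta|+1/n)$.

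Applying \eqref{mgf} at $\theta$ and at $\theta+\lambda/(\kappa n)$ gives, for fixed real $\lambda$,
\[
\log\E_{\mathbb Q_\theta}e^{\lambda X}=\frac{\omega_0\lambda^2}{2\kappa}-\frac{a+2}{a^2}\lambda+o(1).
\]
This proves asymptotic normality and shows that the mean of $X$ is bounded. The bound \eqref{subg} then follows from Lemma \ref{conc} for the rescaled ensemble.
\end{proof}

Now let $\xi\ge(\log n)^{1/3}$. The function $\sigma_0(-\theta)+a/(n\theta)$ is decreasing for $0<\theta\le2a/(nu)$. It exceeds $s$ at $\theta=a/(nu)$ and is less than $s$ at $\theta=2a/(nu)$. So the root $\theta$ in the definition of $\cR_n$ lies between these points, and
\begin{equation}\label{eta}
n\theta^2=O(\xi^{-2}),\qquad 0<u-\eta=O(\theta),\qquad\eta=u(1+O(\xi^{-2})).
\end{equation}
With this $\theta$ we have $Y=n\eta-X$ and $\alpha/(n\eta)=\kappa n\theta$.

Put $\epsilon=1/(n\eta^2)+1/(n\eta)$, which tends to $0$. On the event $Y\ge n\eta/2$, Taylor's formula and the bound $y_j\le M$ give
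\begin{align*}
-(\alpha+2)\log\frac Y{n\eta}&=\kappa n\theta X+O(\epsilon(1+X^2)),\\
\frac nY&=\frac1\eta+O(\epsilon|X|),\\
\sum_{j\ge2}\log\Big(1-\frac{y_j}Y\Big)&=-\frac TY+O\Big(\frac n{Y^2}\Big)=-\frac1{a\eta}+O(\epsilon(1+|X|)).
\end{align*}
In the last line we used $T=n/a+O(1/\eta)+X$. Hence on this event
\begin{equation}\label{I}
I=(n\eta)^{-\alpha-2}\exp\Big\{\kappa n\theta X-\frac{\kappa(a+2)}{a\eta}\Big\}\,e^{O(\epsilon(1+X^2))}.
\end{equation}
By \eqref{subg}, the last factor times $\one_{\{Y\ge n\eta/2\}}$ tends to $1$ in $L^1(\mathbb Q_\theta)$. By \eqref{mgf} and \eqref{Phi},
\[
\E'e^{\kappa n\theta X}=\exp\Big\{-\kappa n^2\Phi(s-\eta)-\frac{\kappa(a+2)}{a\eta}+o(1)\Big\}.
\]
Write $P^{(1)}[B]$ for the part of $P^{(1)}(s)$ on which the event $B$ holds. We have shown that
\begin{equation}\label{mainpart}
P^{(1)}[Y\ge n\eta/2]=(1+o(1))\cR_n(s),\qquad\text{uniformly for }\xi\ge(\log n)^{1/3}.
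\end{equation}

\subsection{The remaining configurations}

For $Y>M$ we have $I\le Y^{-\alpha}$, so that
\begin{equation}\label{crude}
P^{(1)}[B]\le C_0^n\,\E'[\one_{B}\one_{\{Y>M\}}Y^{-\alpha}].
\end{equation}
We also record two estimates. Lemma \ref{tilt} with $\theta=0$ gives
\begin{equation}\label{Ttail}
\E'\one_{\{T\ge n/a+nu/2\}}\le Ce^{-n\xi^2/C}\qquad(\xi>0).
\end{equation}
From \eqref{R}, \eqref{Kas} and \eqref{eta},
\begin{equation}\label{Rlow}
\cR_n(s)\ge C^{-n}\,n^{-\alpha/2}\,\xi^{-\alpha-2}\qquad(\xi\ge(\log n)^{1/3}).
\end{equation}

\medskip\noindent\textbf{(a) The range $\xi\le(\log n)^{2/3}$.}
Let $\sigma_0(t)=s$. Restrict $x_1$ to $[1,2]$ in $Z_n^{1/M}(t)$, and use \eqref{ins} together with $\max(1,x_j)\ge x_j$. This gives
\[
Z_n^{1/M}(t)\ge C_0^{-n}e^{-\kappa nt_+}Z'\,\E'e^{-\kappa ntT}.
\]
Insert $1=e^{\kappa nt(ns-T-Y)}$ into \eqref{crude} and apply \eqref{chern}. For any $Y_0\le\infty$ we obtain
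\[
P^{(1)}[Y\le Y_0]\le C_0^n\,\cG_n(s)\exp\Big\{-\kappa n\inf_{M<Y\le Y_0}(a\log Y+tY-t_+)\Big\}.
\]
If $\xi\le0$, then $t\ge0$ and the infimum is at least $a\log M$, even for $Y_0=\infty$. If $\xi>0$, then $0<-t=O(n^{-1/2}(\log n)^{2/3})$, and we take $Y_0=\sqrt n$. The function of $Y$ is concave, with endpoint values $a\log M-o(1)$ and $\frac a2\log n-O((\log n)^{2/3})$. Since $C_0$ does not depend on $M$, we conclude that
\begin{equation}\label{parta}
P^{(1)}(s)\le e^{-n}\cG_n(s)\quad(\xi\le0),\qquad P^{(1)}[Y\le\sqrt n]\le e^{-n}\cG_n(s)\quad(\xi>0).
\end{equation}

\medskip\noindent\textbf{(b) The range $0<\xi<(\log n)^{1/3}$.}
Here $\cG_n(s)\ge\exp(-Cn(\log n)^{2/3})$. By \eqref{crude},
\[
P^{(1)}[Y>\sqrt n]\le C_0^nn^{-\alpha/2}=o(\cG_n(s)).
\]

\medskip\noindent\textbf{(c) The range $\xi\ge(\log n)^{1/3}$.}
If $Y<n\eta/2$, then $T\ge n/a+nu/2$. By \eqref{crude}, \eqref{Ttail} and \eqref{Rlow},
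\[
\frac{P^{(1)}[\sqrt n<Y<n\eta/2]}{\cR_n(s)}\le\exp\big\{n(C+C\log\xi-\xi^2/C)\big\}=o(1).
\]

\medskip\noindent\textbf{(d) The range $\xi>(\log n)^{2/3}$.}
For $0<Y\le M$ we have $|1-y_j/Y|\le M/Y$. Maximizing over $Y$ shows that $I\le C^n$ for all $Y>0$. The condition $Y\le\sqrt n$ again forces $T\ge n/a+nu/2$. By \eqref{P1}, \eqref{Ttail} and \eqref{Rlow},
\[
\frac{P^{(0)}(s)+P^{(1)}[Y\le\sqrt n]}{\cR_n(s)}\le\exp\big\{n(C\log n+C\log\xi-\xi^2/C)\big\}=o(1).
\]

\medskip
Proposition \ref{prop2}, formula \eqref{mainpart} and the estimates (a)--(d) cover all parts of $P^{(0)}+P^{(1)}$ for all $s>0$. They show that this sum is $1+o(1)$ times the bracket in \eqref{main}. Lemma \ref{two} completes the proof of Theorem \ref{thm1}. \hfill\qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Consider the common range $(\log n)^{1/3}\le\xi\le(\log n)^{2/3}$, and put $D(s)=\log(\cR_n(s)/\cG_n(s))$. There $n^2\Phi(s)=n\xi^2/(2\omega_0)+o(n)$ and $n^2\Phi(s-\eta)=O(n\xi^{-2})$. By \eqref{Kas} and \eqref{eta},
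\begin{equation}\label{D}
\frac{D(s)}{\kappa n}=\frac{\xi^2}{2\omega_0}-a\log(\sqrt n\,\xi)+k_a+o(1).
\end{equation}
So $D$ is negative at the left end of the range and positive at the right end.

We next estimate $D'$. From \eqref{G},
\[
(\log\cG_n)'=-\kappa n^2\Phi'(s)+O(n)=-(1+o(1))\,\kappa n^{3/2}\xi/\omega_0 .
\]
Since $\Phi'(s-\eta)=\theta=a/(n\eta)$, the expression $\alpha\log(n\eta)+\kappa n^2\Phi(s-\eta)$ is stationary in $\eta$. Differentiating the equation for $\theta$ gives $d\eta/ds=1+O(\xi^{-2})$. Therefore
\[
(\log\cR_n)'=-\kappa n^2\theta+O(\eta^{-2})=O(n^{3/2}/\xi),
\]
and
\begin{equation}\label{Dprime}
D'(s)=(1+o(1))\,\kappa n^{3/2}\xi/\omega_0>0 .
\end{equation}
Thus $D$ has exactly one zero $s_n$. By \eqref{D}, at this zero
\[
\xi^2=a\omega_0\big[\log n+\log\xi^2-2k_a/a\big]+o(1).
\]
It follows that $\xi^2\sim a\omega_0\log n$. Substituting this on the right gives \eqref{sn}.

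By \eqref{Dprime}, $D'(s)=(1+o(1))/\ell_n$ when $s=s_n+x\ell_n$ with $x$ bounded. Hence $D(s)=x+o(1)$ for bounded $x$. By monotonicity, $D\to\pm\infty$ within the common range when $x\to\pm\infty$. Together with Theorem \ref{thm1}, this proves (i).

For (ii), we have $\Pp(y_{\max}>M\mid S=s)=1-P^{(0)}(s)/P_n(s)$. If $\xi\le(\log n)^{2/3}$, then $P^{(0)}\sim\cG_n$ by Proposition \ref{prop2}, and the formula follows from (i). For larger $\xi$ we have $x\to+\infty$, and $P^{(0)}=o(P_n)$ by estimate (d). The assertion about two large delay times is Lemma \ref{two}.

Finally, let $x$ be bounded below. Then $P_n=O(\cR_n)$, and $\cG_n=O(\cR_n)$ in the common range. By Lemma \ref{two}, \eqref{parta} and the estimates (c) and (d), all of $P^{(1)}+P^{(2)}$ outside \eqref{mainpart} is $o(\cR_n)$. By \eqref{I}, the conditional law of $y_{\max}-n\eta$ is therefore within $o(1)$, in total variation, of the law of $-X$ under $\mathbb Q_\theta$. Lemma \ref{tilt} gives (iii). \hfill\qed

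\end{document}
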